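# RATIONALITY OF MODULI SPACES OF SYMPLECTIC, ORTHOGONAL AND $G_2$-BUNDLES ON THE PROJECTIVE PLANE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that the moduli space of stable symplectic bundles of rank $r$ and second Chern class $c$ on $\mathbb{P}^2$ is rational unless $4$ divides both $r$ and $c$, and we determine its stable birational type in every case. We also prove rationality for stable $G_2$-bundles, and for stable orthogonal bundles when $c$ is odd, or when $c\equiv 2 \pmod 4$ and $c\ge 2r-7$.

## 1. Introduction.

The birational geometry of moduli spaces of stable vector bundles on the complex projective plane has been studied since the work of Barth [2]. The general result is due to Schofield [17]: each of these spaces is birational to a space of $h\times h$ matrix tuples up to conjugation, where $h$ is the divisibility of the class of the bundles. In particular, it is rational when $h\le 4$.

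Less is known for other structure groups. Ottaviani [14] proved that the moduli spaces of symplectic bundles on $\mathbb{P}^2$ are irreducible. Orthogonal bundles which are trivial on a line were studied in [1, 10], and framed bundles for an arbitrary simple group in [6]. Rationality theorems exist for certain symplectic bundles on curves [4], and for special families of symplectic instanton bundles on odd-dimensional projective spaces [8]. To our knowledge, the following question has remained open.

Question: *Are the moduli spaces of stable symplectic, orthogonal or $G_2$-bundles on $\mathbb{P}^2$ rational?*

Stability will always mean slope stability of the underlying vector bundle. Let $\mathfrak{M}_{Sp}(r,c)$ and $\mathfrak{M}_{O}(r,c)$ be the moduli spaces of stable rank-$r$ bundles with $c_2=c$ which carry a nondegenerate $\mathcal{O}_{\mathbb{P}^2}$-valued skew or symmetric form, respectively. Let $\mathfrak{M}_{G_2}(c)$ be the moduli space of $G_2$-bundles [9] whose associated rank-7 bundle is stable with $c_2=c$. These spaces are empty for $c<r$ and nonempty for large $c$, except that $c$ must be even for $G_2$ (Remarks 2.7 and 4.4). The theorems below concern the nonempty ones.

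For even $h$, let $R_h$ be the quotient of the space of $h\times h$ matrices by $Sp_h$ acting by conjugation.

**Theorem A.** *Let $r\ge 4$ be even, and let $h$ be the largest power of $2$ dividing both $r$ and $c$.*

(i) *If $h\le 2$, then $\mathfrak{M}_{Sp}(r,c)$ is rational;*

(ii) *If $h\ge 4$, then $\mathfrak{M}_{Sp}(r,c)$ is stably birational to $R_h$. If moreover $c>r$ or $r=h$, it is birational to the product of $R_h$ with an affine space;*

(iii) *$R_4$ is rational. Hence for $h=4$, the moduli space is stably rational, and it is rational if $c>r$ or $r=4$.*

**Theorem B.** *Let $r\ge 5$.*

(i) *If $c$ is odd, then $\mathfrak{M}_{O}(r,c)$ is rational;*

(ii) *If $c\equiv 2\pmod 4$, then $\mathfrak{M}_{O}(r,c)$ is stably rational, and it is rational when $c\ge 2r-7$.*

**Theorem C.** *The moduli space $\mathfrak{M}_{G_2}(c)$ is rational.*

In each case we use a pencil of lines to give a canonical presentation of the generic bundle. An orthogonal bundle with odd $c$ has, after a blow-up, a canonical isotropic line subbundle, and is then described by an extension class. For vector bundles, canonical extensions were used to prove rationality in [13]. In the other cases the bundle is recovered from its jumping lines in the pencil, which is an explicit form of the factorization property in [6]. To treat the resulting quotients we use twisted Grassmannians in the manner of King and Schofield [11], Springer's theorem on odd degree extensions, and the Cayley transform.

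We remark that the stable birational type of $R_h$ is the one studied by Saltman [16] and Beneish [3], and that it also occurs in [8]. By [3], $R_8$ is stably rational, so $\mathfrak{M}_{Sp}(r,c)$ is stably rational whenever $h\le 8$. We do not decide rationality for $h\ge 8$. Our method also does not cover orthogonal bundles of rank $r\ge 6$ with $c$ divisible by $4$.

## 2. Generic bundles as modifications along lines.

We work over $\mathbb{C}$. We write $\sim$ for birational equivalence, and $\mathbb{A}^*$ for an affine space of unspecified dimension. All quotients are rational quotients: $Y/G$ is a variety with function field $\mathbb{C}(Y)^G$.

Suppose a linear algebraic group $G$ acts generically freely on $Y$, and put $K=\mathbb{C}(Y)^G$. For a $G$-variety $T$, the generic fiber of $(Y\times T)/G\to Y/G$ is a $K$-form of $T$, called the *twist* of $T$. We shall use the following known facts (see [7], [5, §21] and [12, §1]).

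**Lemma 2.1.** (i) *If $G$ acts generically freely on $Y$ and $\mathcal{E}$ is a $G$-vector bundle of rank $e$ on $Y$, then $\mathcal{E}/G\sim Y/G\times\mathbb{A}^e$ and $\mathbb{P}(\mathcal{E})/G\sim Y/G\times\mathbb{A}^{e-1}$;*

(ii) *A twisted flag variety over $K$ with a $K$-point is $K$-rational. In particular, the variety of right ideals of reduced dimension $k$ in a central simple $K$-algebra is $K$-rational when the index of the algebra divides $k$.*

For a variety $Y$, put
$$\Sigma_n(Y)=\operatorname{Sym}^n(\mathbb{A}^1\times Y).$$
Groups act trivially on the factor $\mathbb{A}^1$.

**Lemma 2.2.** *Let $Y$ be a $G$-variety such that $G$ acts generically freely on $\Sigma_n(Y)$, and let $K=\mathbb{C}(\Sigma_n(Y))^G$.*

(i) *The twist of $Y$ has a point over an extension $K'/K$ of degree $n$;*

(ii) *For a $G$-vector bundle $\mathcal{E}$ of rank $e$ on $Y$, we have*
$$\Sigma_n(\mathcal{E})/G\sim\Sigma_n(Y)/G\times\mathbb{A}^{ne},\qquad \Sigma_n(\mathbb{P}(\mathcal{E}))/G\sim\Sigma_n(Y)/G\times\mathbb{A}^{n(e-1)}.$$

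*Proof.* Marking one of the $n$ points gives the extension $K'$ and the $K'$-point. For an equivariant fibration $Y'\to Y$, the generic fiber of $\Sigma_n(Y')/G\to\Sigma_n(Y)/G$ is the Weil restriction from $K'$ to $K$ of the fiber over this point. The Weil restriction of a vector space or of a projective space is rational. □

Now let $G\subset GL(W)$, with $\dim W=r$, be one of the following groups: $Sp(W)$; $O(W)$ with $r\ge5$; or $G_2$, acting on the trace zero octonions. We regard a $G$-bundle as a rank-$r$ vector bundle $V$ with a $G$-structure, and write $\mathfrak{M}$ for the corresponding moduli space in section 1. A stable $V$ has $h^0(V)=h^2(V)=0$ and $\chi(V)=r-c$. Thus $c\ge r$.

Let $\mathbf{O}\subset\mathfrak{g}$ be the minimal nilpotent orbit and $X=\mathbb{P}(\mathbf{O})$. An element $\xi\in\mathbf{O}$ has square zero on $W$. Its rank $\iota$ and the variety $X$ are as follows.

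| $G$ | $\iota$ | $X$ | $\dim X$ |
|---|---|---|---|
| $Sp(W)$ | $1$ | lines in $W$ | $r-1$ |
| $O(W)$ | $2$ | isotropic planes in $W$ | $2r-7$ |
| $G_2$ | $2$ | planes in $W$ with zero multiplication | $5$ |

In all cases $\dim\mathbf{O}=2h^\vee-2$, where $h^\vee$ is the dual Coxeter number.

Call a $G$-bundle on $\mathbb{P}^1$ *rigid* if $H^1$ of its adjoint bundle vanishes. By Grothendieck's classification, a rigid bundle is trivial or, when $G$ is orthogonal, isomorphic to
$$\mathcal{O}(1)\oplus\mathcal{O}^{r-2}\oplus\mathcal{O}(-1).\tag{2.3}$$
For an orthogonal bundle on $\mathbb{P}^1$, the Stiefel–Whitney class $w_2$ is the parity of the sum of the positive degrees in its splitting. On $\mathbb{P}^2$ we have $c_2\equiv w_2^2\pmod 2$.

**Lemma 2.4.** *Let $V\in\mathfrak{M}$ and let $\ell$ be a line. The versal deformation of $V$ has a smooth base and restricts to a complete family on $\ell$. The restriction to $\ell$ of its general member is (2.3) if $G=O(W)$ and $c$ is odd, and is trivial otherwise.*

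*Proof.* The bundle $\operatorname{ad}V$ is a summand of $\mathcal{E}nd\,V$. Stability and Serre duality give $H^2(\operatorname{ad}V)=H^2(\operatorname{ad}V(-1))=0$. So the deformations of $V$ are unobstructed, and $H^1(\operatorname{ad}V)\to H^1(\operatorname{ad}V|_\ell)$ is onto. In a complete family on $\mathbb{P}^1$, each isomorphism type occurs in codimension $h^1(\operatorname{ad})$. Hence the general member is rigid, and $w_2$ determines its type. □

**Proposition 2.5.** *Assume that $\mathfrak{M}$ is nonempty, and that $c$ is even if $G=O(W)$. Then $c=\iota n$ for an integer $n$, the space $\mathfrak{M}$ is irreducible, and*
$$\mathfrak{M}\sim\Sigma_n(\mathbb{A}^1\times\mathbf{O})/G.$$

*Proof.* Let $\mathcal{B}$ be the moduli space of $G$-bundles on $\mathbb{P}^2$ with $c_2(V)=c$, together with a trivialization along $\ell$. Such a framed bundle lifts uniquely to the simply connected group with Lie algebra $\mathfrak{g}$, and $c=\iota n$ where $n$ is its instanton number. By [6, §§2–4], the space $\mathcal{B}$ is smooth and irreducible of dimension $2nh^\vee$. It is also the moduli space of bundles on $\mathbb{P}^1\times\mathbb{P}^1$ framed along the two lines at infinity. Lemma 2.4 shows that $\mathfrak{M}$ is irreducible and birational to $\mathcal{B}/G$.

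Let $x,y$ be the affine coordinates on $\mathbb{P}^1\times\mathbb{P}^1$. Take $n$ points $(x_i,y_i,\xi_i)\in\mathbb{A}^2\times\mathbf{O}$ with distinct $x_i$, and put $D_i=\{x=x_i\}$ and $p_i=(x_i,y_i)$. Near $D_i$, write $u=x-x_i$ and $v=y-y_i$, and expand a local section of $W\otimes\mathcal{O}(\sum D_j)$ as $s=s_{-1}u^{-1}+s_0+\cdots$. Let $V$ be the subsheaf defined by the conditions
$$v\,s_{-1}=\xi_i s_0\qquad(i=1,\dots,n).$$

Since $\xi_i^2=0$, the sheaf $V$ equals $\exp(\xi_i/uv)(W\otimes\mathcal{O})$ near $D_i\setminus\{p_i\}$. Near $p_i$ it splits according to the Jordan blocks of $\xi_i$. A block of size one gives $\mathcal{O}$. A block of size two gives the free module with basis $(u^{-1},v)$, $(0,u)$, which is an extension of $I_{p_i}$ by $\mathcal{O}$. Therefore $V$ is locally free and $c_2(V)=\iota n$.

The exponential description gives $V$ a $G$-structure away from the $p_i$, and a framing at infinity. The $G$-structure extends over the $p_i$ because $GL(W)/G$ is affine. We obtain a $G$-equivariant morphism from an open subset of $\Sigma_n(\mathbb{A}^1\times\mathbf{O})$ to $\mathcal{B}$.

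Consider an isomorphism between two framed bundles of this kind. Away from finitely many vertical lines it is a morphism to $G$. This morphism is constant on each vertical line and equals $1$ at $y=\infty$, so it is identically $1$. Thus the two subsheaves of $W\otimes\mathbb{C}(x,y)$ coincide, and so do the pairs $(x_i,\xi_i/(y-y_i))$. Hence our morphism is injective. Its source has dimension $2nh^\vee$, so it is birational. □

**Corollary 2.6.** *In Proposition 2.5, assume that $n\ge3$. Then $G$ modulo its center acts generically freely on $\Sigma_n(X)$, and*
$$\mathfrak{M}\sim\Sigma_n(X)/G\times\mathbb{A}^{2n}.$$

*Proof.* Suppose $g$ fixes a general point of $\Sigma_n(X)$. Then $g\xi_ig^{-1}=t_i\xi_i$ for some scalars $t_i$. Let $\kappa$ be the Killing form. For general $\xi_i$, the numbers $\kappa(\xi_i,\xi_j)$ with $i\neq j$ and $\kappa([\xi_1,\xi_2],\xi_3)$ are nonzero, as one sees inside a long root $\mathfrak{sl}_2$. So $t_it_j=t_1t_2t_3=1$, and all $t_i$ equal $1$. Thus $g$ is an automorphism of a stable bundle, hence a scalar.

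Finally, $\mathbb{A}^1\times\mathbf{O}$ is open in the bundle $\mathcal{O}\oplus\mathcal{O}(-1)$ on $X\subset\mathbb{P}(\mathfrak{g})$. Now apply Lemma 2.2 (ii). □

**Remark 2.7.** The bundle $V$ on $\mathbb{P}^2$ constructed above is stable when the $\xi_i$ span $\mathfrak{g}$. Hence $\mathfrak{M}$ is nonempty for $n\ge\dim G$. Indeed, $V$ is semistable since it is trivial on $\ell$. Let $F\subset V$ be saturated of degree $0$. On every line where $V$ is trivial, $F$ is a trivial subbundle. It follows that $F=V\cap(W'\otimes\mathbb{C}(x,y))$ for a subspace $W'\subset W$. The degree of $F$ on a general horizontal line is $\sum_i\big(\dim(W'\cap\xi_i^{-1}W')-\dim W'\big)$. So every $\xi_i$ preserves $W'$, and $W'$ is $0$ or $W$.

## 3. Birational types of the moduli spaces of symplectic bundles.

In this section $n=c\ge r\ge4$. Let $E=\mathbb{C}^n$. Let $\Gamma\subset GL(E)$ be the group of monomial matrices, and $B\subset\Gamma$ the subgroup of signed permutation matrices. Both act on $\mathbb{A}^n$ and on $\mathbb{A}^{2n}=(\mathbb{A}^2)^n$ through the symmetric group. For even $k$ with $2\le k\le n$, let $\Lambda_k\subset\wedge^2E$ be the variety of bivectors of rank $k$, and define
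$$N_k=(\mathbb{A}^{2n}\times\Lambda_k)/B,\qquad Z_k=(\mathbb{A}^{n}\times\Lambda_k)/\Gamma .$$

Let $W_k$ be a symplectic space of dimension $k$. Its minimal orbit is $\mathbf{O}_k=(W_k\setminus0)/\pm1$, and the Gram matrix identifies $W_k^n/Sp(W_k)$ with $\Lambda_k$. Therefore
$$N_k\sim\Sigma_n(\mathbb{A}^1\times\mathbf{O}_k)/Sp(W_k),\qquad Z_k\sim\Sigma_n(\mathbb{P}(W_k))/Sp(W_k).$$
Since $n$ general lines span $W_k$ and are pairwise non-orthogonal, $PSp(W_k)$ acts generically freely on $\Sigma_n(\mathbb{P}(W_k))$. So Proposition 2.5 and Lemma 2.2 give
$$\mathfrak{M}_{Sp}(r,c)\sim N_r,\qquad N_k\sim Z_k\times\mathbb{A}^{2n}.\tag{3.1}$$

The main step is to lower the rank. Put $m=\max(h,2)$, so that $m$ divides $r$.

**Lemma 3.2.** (i) *If $r<n$, then $N_r\sim N_m\times\mathbb{A}^*$;*

(ii) *If $r=n>m$, then $N_r\times\mathbb{A}^{m(n-m)}\sim N_m\times\mathbb{A}^*$;*

(iii) *If $r=n$ and $h=2$, then $N_r\sim N_2\times\mathbb{A}^*$.*

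*Proof.* For even $k<n$, let $\mathcal{S}$ be the tautological bundle on $\operatorname{Gr}(k,E)$, and put
$$Y_k=(\mathbb{A}^{2n}\times\operatorname{Gr}(k,E))/B.$$
A diagonal matrix which preserves a general $k$-plane is a scalar. So $\bar B=B/\pm1$ acts generically freely here. The variety $\Lambda_k$ is open in the $\bar B$-bundle $\wedge^2\mathcal{S}$, whence
$$N_k\sim Y_k\times\mathbb{A}^{\binom k2}.\tag{3.3}$$

The endomorphism bundles of $\mathcal{S}$, $E/\mathcal{S}$ and $E$ descend to central simple algebras over $\mathbb{C}(Y_k)$ of degrees $k$, $n-k$ and $n$. The element $-1\in B$ acts by $-1$ on each of the three bundles. Hence the three algebras have the same Brauer class, and this class is killed by $2$. Its index is therefore a power of $2$ dividing both $k$ and $n$.

(i) Consider the quotient by $B$ of the product of $\mathbb{A}^{2n}$ with the variety of flags $S_m\subset S_r\subset E$. Its generic fiber over $Y_r$ is a twisted form of $\operatorname{Gr}(m,\mathcal{S})$, and the index of the algebra divides $m$. Its generic fiber over $Y_m$ is a twisted form of $\operatorname{Gr}(r-m,E/\mathcal{S})$, and the index divides $r-m$. By Lemma 2.1 (ii),
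$$Y_r\times\mathbb{A}^{m(r-m)}\sim Y_m\times\mathbb{A}^{(r-m)(n-r)}.$$
Since $\binom r2\ge\binom m2+m(r-m)$, the claim follows from (3.3).

(ii) The group $\bar B$ acts generically freely on $\mathbb{A}^{2n}\times\wedge^2E$. As above, the twist of $\operatorname{End}(E)$ over $\mathbb{C}(N_n)$ has index dividing $m$. Thus $(\mathbb{A}^{2n}\times\wedge^2E\times\operatorname{Gr}(m,E))/B$ is birational both to $N_n\times\mathbb{A}^{m(n-m)}$ and to $Y_m\times\mathbb{A}^{\binom n2}$. Now use (3.3).

(iii) Let $\bar\Gamma=\Gamma/\mathbb{G}_m$. It acts generically freely on $\mathbb{A}^n\times\mathbb{P}(\wedge^2E)$ and on $\mathbb{A}^n\times\operatorname{Gr}(2,E)$, with quotients $Z_n$ and $Z_2$. On the first variety, $E\otimes E\otimes\mathcal{O}(1)$ is a $\bar\Gamma$-bundle. So the twist of $\operatorname{End}(E)$ over $\mathbb{C}(Z_n)$ is killed by $2$ in the Brauer group. Its index divides $2$ because $n\equiv2\pmod4$. On the second variety, $\wedge^2E\otimes\det\mathcal{S}^*$ is a $\bar\Gamma$-bundle. Applying Lemma 2.1 to the two projections of $(\mathbb{A}^n\times\mathbb{P}(\wedge^2E)\times\operatorname{Gr}(2,E))/\bar\Gamma$, we get
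$$Z_n\times\mathbb{A}^{2(n-2)}\sim Z_2\times\mathbb{A}^{\binom n2-1}.$$
Multiply by $\mathbb{A}^4$. Since $\binom n2+3\ge2n$, the claim follows from (3.1). □

**Lemma 3.4.** *If $n=jk$, then $\Sigma_n(\mathbb{P}(W_k))$ is $GL(W_k)$-equivariantly birational to $\operatorname{End}(W_k)^j$.*

*Proof.* Given points $(x_i,[w_i])$, we seek $P(t)=t^j+A_1t^{j-1}+\dots+A_j$ with $A_l\in\operatorname{End}(W_k)$ and $P(x_i)w_i=0$ for all $i$. There is exactly one solution if the $n$ vectors $(w_i,x_iw_i,\dots,x_i^{j-1}w_i)$ form a basis of $W_k^j$. This holds when the $x_i$ are distinct and each vector of a basis of $W_k$ occurs $j$ times among the $w_i$. Hence it holds generically. The $x_i$ are then the $n$ simple roots of $\det P$, and $[w_i]=\ker P(x_i)$. So the map is generically injective, and both varieties have dimension $nk$. □

*Proof of Theorem A.* (i) By (3.1) and Lemma 3.2 (i) and (iii), the moduli space is birational to $N_2\times\mathbb{A}^*$. By Proposition 2.5, $N_2$ is birational to the moduli space of stable rank-2 bundles with $c_1=0$ and $c_2=n$. This space is rational [17].

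(ii) Here $m=h$ divides $n$, so Lemma 3.4 gives $Z_h\sim\operatorname{End}(W_h)^{n/h}/Sp(W_h)$. The case $j=1$ of the same lemma shows that $PSp(W_h)$ acts generically freely on $\operatorname{End}(W_h)$. By Lemma 2.1 (i) and (3.1), $N_h\sim R_h\times\mathbb{A}^*$. This settles the case $r=h$. The other cases follow from Lemma 3.2 (i) and (ii).

(iii) We have $PSp_4=SO_5$ and $\operatorname{End}(W_4)=\mathfrak{so}_5\oplus\mathbb{C}^5\oplus\mathbb{C}$. For a general pair $(A,w)\in\mathfrak{so}_5\oplus\mathbb{C}^5$, the vectors $w,Aw,\dots,A^4w$ form a basis. Let $\delta$ be its determinant, and put $\mu_l=(w,A^{2l}w)$. Since $(w,A^iw)=0$ for odd $i$, the numbers $\mu_0,\dots,\mu_4$ determine both the Gram matrix of this basis and the matrix of $A$ in it. Together with $\delta$, they determine the $SO_5$-orbit.

The Gram determinant equals $\delta^2$, and it has degree one in $\mu_4$. Therefore $\mu_0,\dots,\mu_3,\delta$ generate the invariant field of $\mathfrak{so}_5\oplus\mathbb{C}^5$. This field has transcendence degree $15-10=5$, so it is rational. □

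## 4. Orthogonal bundles with odd second Chern class as extensions.

In this section $G=O(W)$ and $c=2a-1$. Since $c\ge r\ge5$, we have $a\ge3$. Let $\mathbb{F}$ be the blow-up of $\mathbb{P}^2$ at a point $p$, with ruling $\pi:\mathbb{F}\to\mathbb{P}^1$. Let $e$ be the exceptional curve, $f$ a fiber, and $H=e+f$. We identify bundles on $\mathbb{P}^2$ with bundles on $\mathbb{F}$ which are trivial on $e$. Put $\mathcal{L}=\mathcal{O}(H-af)$.

**Lemma 4.1.** *Let $V$ be general in a component of $\mathfrak{M}_O(r,c)$. Then $V$ has type (2.3) on every fiber of $\pi$. The summands $\mathcal{O}(1)$ form an isotropic subbundle isomorphic to $\mathcal{L}$, and $\mathcal{L}^\perp/\mathcal{L}=\pi^*\mathcal{Q}$ for an orthogonal bundle $\mathcal{Q}$ of rank $r-2$ on $\mathbb{P}^1$.*

*Proof.* Consider an orthogonal bundle on $\mathbb{P}^1$ with $w_2\ne0$, other than (2.3). If its largest degree is $1$, it has at least three summands $\mathcal{O}(-1)$. Otherwise it has a summand of degree $\le-2$ and, as $r\ge5$, at least two further summands of degree $\le0$. In both cases $h^1(\wedge^2)\ge2$. By Lemma 2.4, these types occur in codimension at least $2$ for each line. So a general $V$ avoids them on the whole pencil.

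It follows that $\pi_*(V(-H))$ is a line bundle $\mathcal{O}(-b)$, and that $\mathcal{O}(H-bf)$ is a subbundle of $V$. It has positive degree on the fibers, so it is isotropic. The quotient of its orthogonal by itself is trivial on every fiber, hence is a pull-back. Finally $c=-(H-bf)^2=2b-1$, so $b=a$. □

The stabilizer of an isotropic line in $O(W)$ is $(\mathbb{G}_m\times O_{r-2})\ltimes\mathbb{C}^{r-2}$, and the subbundle $\mathcal{L}$ is determined by $V$. Therefore, for fixed $\mathcal{Q}$, the isomorphism classes of orthogonal bundles on $\mathbb{F}$ with the structure of Lemma 4.1 are the orbits of $\mathbb{G}_m\times\operatorname{Aut}(\mathcal{Q})$ on
$$T=H^1(\mathbb{F},\mathcal{L}\otimes\pi^*\mathcal{Q})=H^1(\mathcal{Q}(-a))\oplus H^1(\mathcal{Q}(1-a)).\tag{4.2}$$
Here $\operatorname{Aut}(\mathcal{Q})$ is the group of orthogonal automorphisms, and a point of $T$ is the class of the extension $0\to\mathcal{L}\to\mathcal{L}^\perp\to\pi^*\mathcal{Q}\to0$.

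**Lemma 4.3.** *Let $\mathcal{Q}$ be the rigid orthogonal bundle of rank $r-2$ with $w_2(\mathcal{Q})\equiv a\pmod 2$. If $\mathfrak{M}_O(r,c)$ is nonempty, it is irreducible and birational to $T/(\mathbb{G}_m\times\operatorname{Aut}(\mathcal{Q}))$.*

*Proof.* In Lemma 4.1, the trivial bundle $V|_e$ is topologically $\mathcal{O}(-a)\oplus\mathcal{Q}\oplus\mathcal{O}(a)$. So $w_2(\mathcal{Q})\equiv a$. Deform $\mathcal{Q}$ to the rigid bundle. The class in (4.2) extends along the deformation, because $H^1$ on a curve commutes with base change. Triviality on $e$ and stability are open conditions. Hence the bundles with rigid $\mathcal{Q}$ are dense in $\mathfrak{M}_O(r,c)$. They form the image of an open subset of $T$, and the fibers are the orbits. □

*Proof of Theorem B (i).* Put $T_j=H^1(\mathcal{O}(j-a))\oplus H^1(\mathcal{O}(j+1-a))$. We shall use two elementary facts. First, let $C$ be a vector space and $W'$ a quadratic space. Then $(C\otimes W')/O(W')$ is birational to a vector space, whose coordinates are the entries in the first $\min(\dim C,\dim W')$ rows of the Gram matrix, on or above the diagonal. Second, the quotient of a vector space by a linear torus action is rational.

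**Case 1:** $a$ is even. Then $\mathcal{Q}=W'\otimes\mathcal{O}$, $T=T_0\otimes W'$ and $\operatorname{Aut}(\mathcal{Q})=O(W')$. The two facts give the result.

**Case 2:** $a$ is odd. Then $\mathcal{Q}=\mathcal{O}(-1)\oplus(W'\otimes\mathcal{O})\oplus\mathcal{O}(1)$, and
$$T=T_{-1}\oplus(T_0\otimes W')\oplus T_1,\qquad \operatorname{Aut}(\mathcal{Q})=(\mathbb{G}_m\times O(W'))\ltimes U,$$
where $U=H^0(\mathcal{O}(1))\otimes W'$. An element $\nu\in U$ fixes the first component $t_{-1}$ and adds $\nu\cdot t_{-1}$ to the second.

For general $t_{-1}$, multiplication by $t_{-1}$ embeds $H^0(\mathcal{O}(1))$ into $T_0$; this is already true for the component in $H^1(\mathcal{O}(-a))$, since $a\ge3$. Fix a complement $C\subset T_0$ to the image for one general $t_{-1}$. Then a general $U$-orbit meets the subspace $T_{-1}\oplus(C\otimes W')\oplus T_1$ in exactly one point. This subspace is stable under $\mathbb{G}_m^2\times O(W')$, and its quotient is rational by the two facts. □

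**Remark 4.4.** The space $\mathfrak{M}_O(r,c)$ is nonempty for every odd $c>2r$. To see this, take $\mathcal{Q}$ as in Lemma 4.3, and let $V$ be given by a general class in $T$. The restriction $T\to H^1(e,\mathcal{Q}(-a))$ is onto, and $H^1(\wedge^2\mathcal{Q})=H^1(\mathcal{Q}(a))=0$. So the restrictions to $e$ form a complete family, and $V|_e$ is trivial.

Suppose $F\subset V$ is a proper nonzero saturated subsheaf with $c_1(F)\cdot H\ge0$. We have $c_1(F)\cdot e\le0$ and $c_1(F)\cdot f\le1$. If $\mathcal{L}\subset F\subset\mathcal{L}^\perp$, then $c_1(F)\cdot e\le1-a$, which is impossible. So, replacing $F$ by $F^\perp$ if necessary, we have $F\cap\mathcal{L}=0$. This forces $c_1(F)=0$ and $F\subset\mathcal{L}^\perp$. The saturation of $F$ in $\pi^*\mathcal{Q}$ is then $\pi^*\mathcal{Q}_1$ with $\deg\mathcal{Q}_1\in\{0,1\}$, and $F\supset\pi^*\mathcal{Q}_1(-1)$. Thus the extension class is killed by a nonzero map $\mathcal{O}(-1)\to\mathcal{Q}$. Each such map imposes $\dim T_1=2a-5$ conditions on the class, and the maps form a projective space of dimension $2r-5$. Since $a>r$, this does not happen for a general class. Hence $V$ is stable.

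## 5. Rationality for odd instanton number and for $G_2$.

In this section $G$ is $O(W)$ or $G_2$, and $c=2n$. Since $c\ge r$, we have $n\ge3$, and $n\ge4$ for $G_2$. Put $Z=\Sigma_n(X)/G$ and $K=\mathbb{C}(Z)$. By Corollary 2.6,
$$\mathfrak{M}\sim Z\times\mathbb{A}^{2n}.\tag{5.1}$$
Let $P=L\ltimes U$ be the stabilizer in $G$ of a point of $X$, with unipotent radical $U$. The Lie algebra $\mathfrak{u}$ of $U$ is a Heisenberg algebra.

**Lemma 5.2.** *If $n$ is odd, then $Z\times\mathbb{A}^{\dim X}\sim\mathfrak{u}^{n-1}/L\times\mathbb{A}^n$.*

*Proof.* First, we claim that the twist of $X$ has a $K$-point. By Lemma 2.2 (i), it has a point over an extension $K'$ of odd degree.

For $G_2$, the generic torsor is an octonion algebra over $K$ whose norm form is isotropic over $K'$. Springer's theorem says that an anisotropic quadratic form stays anisotropic in odd degree. So the algebra is split, and the claim follows.

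For $O(W)$, the torsor under $O(W)/\pm1$ is a central simple algebra with an orthogonal involution. The points of the twist of $X$ are its isotropic right ideals of reduced dimension $2$ (see [12]). The index of the algebra is a power of $2$, and it divides $2$ over $K'$. Hence it is $1$ or $2$ over $K$. If it is $1$, the claim follows from Springer's theorem. If it is $2$, the involution is adjoint to a skew-hermitian form over a quaternion division algebra, and we need this form to be isotropic. By the theorem of Parimala, Sridharan and Suresh [15], such a form is isotropic as soon as it becomes isotropic over an extension of odd degree. This proves the claim.

By Lemma 2.1 (ii), we now have
$$Z\times\mathbb{A}^{\dim X}\sim(\Sigma_n(X)\times X)/G\sim\Sigma_n(X)/P.$$
The group $U$ acts simply transitively on the open set of points of $X$ opposite to the base point, and $L$ fixes one of these points. So the exponential map identifies this open set $L$-equivariantly with $\mathfrak{u}$. The action of $U$ becomes $b\cdot z=b+z+\frac12[b,z]$.

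This action is affine in $z$, so it commutes with taking the mean of $n$ points. Hence every $U$-orbit in $\mathfrak{u}^n$ contains exactly one point with $\sum z_i=0$. On this slice, the sums $\sum_i x_i^jz_i$ for $1\le j\le n-1$ and the elementary symmetric functions of the $x_i$ are birational coordinates modulo the symmetric group. They are $L$-equivariant, and the lemma follows. □

*Proof of Theorem B (ii).* Here $n$ is odd and $\dim X=2r-7$. By (5.1) and Lemma 5.2, it suffices to show that $\mathfrak{u}^{n-1}/L$ is rational. We have
$$L=GL_2\times O(W'),\qquad\mathfrak{u}=(\mathbb{C}^2\otimes W')\oplus\wedge^2\mathbb{C}^2,\qquad\rho:=\dim W'=r-4.$$
Note that $2n-2\ge\rho+2$. The quotient of $(\mathbb{C}^2\otimes W')^{n-1}$ by $O(W')$ is the variety of symmetric matrices of size $2n-2$ and rank $\rho$. The group $GL_2$ acts on each $2\times2$ block $M$ by $gMg^t$.

**Case 1:** $\rho$ is even. A general such matrix is determined by its first $\rho$ rows, and these are subject only to the symmetry of the leading block. So $\mathfrak{u}^{n-1}/O(W')$ is $GL_2$-birational to a sum of copies of $S^2\mathbb{C}^2$ and $\wedge^2\mathbb{C}^2$, each occurring at least twice. Dividing by one coordinate of type $\wedge^2\mathbb{C}^2$, we reduce to $PGL_2$ acting on at least two copies of $\mathfrak{sl}_2$. The action on two copies is generically free, and its invariant field is generated by the three inner products. Lemma 2.1 (i) gives rationality.

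**Case 2:** $\rho$ is odd. A general matrix is determined by its first $\rho-1$ rows together with the Schur complement of the leading block. This complement has rank one. So it equals $ww^t$ with $w\in(\mathbb{C}^2)^k$, where $2k=2n-\rho-1\ge4$. The sign of $w$ is changed by $-1\in GL_2$, which fixes all other coordinates. Hence $\mathfrak{u}^{n-1}/L$ is birational to the quotient of a $GL_2$-module containing $(\mathbb{C}^2)^2$ as a summand. Since $GL_2$ has a free open orbit on this summand, the quotient is rational. □

To treat $G_2$ with even $n$, we linearize the symmetric powers of a quadric. Let $Q\subset\mathbb{P}(W)$ be the quadric of isotropic lines, and let $\Lambda\subset\mathfrak{so}(W)$ be the variety of elements of rank $2$.

**Lemma 5.3.** *The varieties $\Sigma_k(\Lambda)$ and $\Sigma_{2k}(Q)$ are $O(W)$-equivariantly birational.*

*Proof.* For general points $(z_j,\eta_j)\in\mathbb{A}^1\times\Lambda$, put
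$$A(t)=\sum_{j=1}^k\frac{\eta_j}{t-z_j}.$$
Each $\eta_j$ is semisimple, with nonzero eigenvalues $\pm\lambda_j$. At $z_j$, the matrix $(1+A)^{-1}$ is regular and $\det(1+A)$ has a double pole. As $A(\infty)=0$, this determinant has $2k$ zeros $x_i$. For small $\eta_j$ the zeros are $z_j\pm\lambda_j$ to first order, so in general they are simple. The kernel of $1+A(x_i)$ is then a line $[w_i]$. It is isotropic, because $(w_i,w_i)=-(w_i,A(x_i)w_i)=0$.

This defines an equivariant rational map $\Sigma_k(\Lambda)\dashrightarrow\Sigma_{2k}(Q)$. Both varieties have dimension $2k(r-1)$, so it suffices to show that the map is generically injective.

The Cayley transform $g=(1+A)^{-1}(1-A)=2(1+A)^{-1}-1$ is orthogonal, determines $A$, and satisfies $g(\infty)=1$. Its only poles are simple poles at the $x_i$, where the residue has image $\mathbb{C}w_i$. Let $R$ be the local ring at $x_i$, and put $M=W\otimes R$. Then
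$$M^+:=M+gM=M+R\,\frac{w_i}{t-x_i}.$$
The lattices $M$ and $gM$ are self-dual. Hence both contain the dual lattice $M^-$ of $M^+$, and they correspond to the two isotropic lines of the hyperbolic plane $M^+/M^-$. So $gM$ is determined by $(x_i,[w_i])$. If $g'$ comes from a second point with the same image, then $g^{-1}g'$ is a morphism $\mathbb{P}^1\to O(W)$ equal to $1$ at $\infty$. Thus $g'=g$. □

*Proof of Theorem C.* **Case 1:** $n$ is odd, so $n\ge5$. Here $L=GL_2$ acts faithfully on the 4-dimensional space $\mathfrak{u}/[\mathfrak{u},\mathfrak{u}]$. Hence it acts generically freely on $\mathfrak{u}^{n-1}$. By Hilbert's Theorem 90, $\mathfrak{u}^{n-1}/L\times\mathbb{A}^4\sim\mathfrak{u}^{n-1}$. So $Z\times\mathbb{A}^5$ is rational by Lemma 5.2, and $\mathfrak{M}$ is rational by (5.1).

**Case 2:** $n=2k$ with $k\ge2$. The group $G$ acts generically freely on $\Sigma_n(Q)$. Indeed, suppose $g$ multiplies general isotropic vectors $w_i$ by scalars $t_i$. The invariant bilinear and trilinear forms give $t_it_j=t_1t_2t_3=1$, so all $t_i$ equal $1$. Three general isotropic vectors generate the octonions, so $g=1$.

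The full flag variety of $G_2$ is the projectivization of an equivariant rank-2 bundle over $X$, and also of one over $Q$. Applying Lemma 2.2 (ii) twice, we get $Z\times\mathbb{A}^n\sim\Sigma_n(Q)/G\times\mathbb{A}^n$. By (5.1) and Lemma 5.3,
$$\mathfrak{M}\sim\Sigma_k(\Lambda)/G\times\mathbb{A}^{4k}.$$

The map $W\oplus W\dashrightarrow\Lambda$ sending $(w,w')$ to $w\wedge w'$ is an $SL_2$-torsor. Torsors under $SL_2$ over a field are trivial. So the Weil restriction argument of Lemma 2.2 gives
$$\Sigma_k(\Lambda)/G\times\mathbb{A}^{3k}\sim\Sigma_k(W\oplus W)/G\sim W^{n}/G\times\mathbb{A}^k,$$
where the second equivalence is Lagrange interpolation.

Finally, $G_2$ acts generically freely on $W^3$. The invariant field has transcendence degree $7$, and it is generated by the six inner products and the trilinear form [18]. So $W^3/G$ is rational. By Lemma 2.1 (i), $W^n/G$ is rational, and therefore so is $\mathfrak{M}$. □

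**Remark 5.4.** Since $O_5/\pm1=PSp_4$, Proposition 2.5 identifies $\mathfrak{M}_O(5,2n)$ birationally with the variety $N_4$ of section 3 when $n\ge4$. That variety is rational by the proof of Theorem A. Together with Theorem B, this shows that every nonempty $\mathfrak{M}_O(5,c)$ is rational. For $r\ge6$ and even $n$, the odd degree argument of Lemma 5.2 is not available, and we know no analogue of Lemma 5.3 for the variety of isotropic planes.

## References

1. R. Abuaf, A. Boralevi, *Orthogonal bundles and skew-Hamiltonian matrices*, Canad. J. Math. **67** (2015).
2. W. Barth, *Moduli of vector bundles on the projective plane*, Invent. Math. **42** (1977).
3. E. Beneish, *Centers of generic algebras with involution*, J. Algebra **294** (2005).
4. I. Biswas, N. Hoffmann, *Some moduli stacks of symplectic bundles on a curve are rational*, Adv. Math. **219** (2008).
5. A. Borel, *Linear algebraic groups*, 2nd ed., Springer, 1991.
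6. A. Braverman, M. Finkelberg, D. Gaitsgory, *Uhlenbeck spaces via affine Lie algebras*, The unity of mathematics, Progr. Math. **244**, Birkhäuser, 2006.
7. J.-L. Colliot-Thélène, J.-J. Sansuc, *The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)*, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007.
8. L. Costa, N. Hoffmann, R. M. Miró-Roig, A. Schmitt, *Rational families of instanton bundles on $\mathbb{P}^{2n+1}$*, Algebr. Geom. **1** (2014).
9. T. Gómez, I. Sols, *Moduli space of principal sheaves over projective varieties*, Ann. of Math. **161** (2005).
10. M. Jardim, S. Marchesi, A. Wißdorf, *Moduli of autodual instanton bundles*, arXiv:1401.6635.
11. A. King, A. Schofield, *Rationality of moduli of vector bundles on curves*, Indag. Math. **10** (1999).
12. M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The book of involutions*, Amer. Math. Soc., 1998.
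13. W.-P. Li, Z. Qin, *Extensions of vector bundles and rationality of certain moduli spaces of stable bundles*, arXiv:math/9607224.
14. G. Ottaviani, *Symplectic bundles on the plane, secant varieties and Lüroth quartics revisited*, arXiv:math/0702151.
15. R. Parimala, R. Sridharan, V. Suresh, *Hermitian analogue of a theorem of Springer*, J. Algebra **243** (2001).
16. D. J. Saltman, *Invariant fields of symplectic and orthogonal groups*, J. Algebra **258** (2002).
17. A. Schofield, *Birational classification of moduli spaces of vector bundles over $\mathbb{P}^2$*, Indag. Math. **12** (2001).
18. G. W. Schwarz, *Invariant theory of $G_2$ and $Spin_7$*, Comment. Math. Helv. **63** (1988).
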